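\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tp}{{}^\top\!}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\X}{\mathcal{X}}

\begin{document}
\title{\large\bf A short proof of the diffusion wave decay estimates\\ for the compressible viscoelastic system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Ishigaki states that small perturbations of the motionless state of the three-dimensional compressible viscoelastic system are $O(t^{-2+5/(2p)})$ in $L^p$ for $1<p\le\infty$. We give a short proof which quotes no decay estimate, linear or nonlinear. The linear decay is reduced to integration by parts in one variable. The nonlinear terms are absorbed by the Schwarz inequality in time and the basic energy inequality. The initial perturbation is small in $H^3$, with a threshold independent of $p$, and its $L^1$ norm need only be finite.
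\end{abstract}

\section{Introduction}

We are concerned with the equations of a compressible Hookean viscoelastic fluid in $\R^3$,
\begin{equation}\label{system}
\left\{
\begin{array}{l}
\partial_t\rho+\dv(\rho v)=0,\\[1ex]
\rho(\partial_t v+v\cdot\nabla v)-\nu\Delta v-\tilde\nu\nabla\dv v+\nabla P(\rho)=\beta^2\dv(\rho F\,\tp F),\\[1ex]
\partial_tF+v\cdot\nabla F=(\nabla v)F,
\end{array}
\right.
\end{equation}
for the density $\rho$, the velocity $v$ and the $3\times3$ deformation tensor $F$. The constants satisfy $\beta>0$, $\nu>0$ and $\tilde\nu=\nu+\nu'$ with $2\nu+3\nu'\ge0$, so that $\tilde\nu>0$. The pressure $P$ is smooth, with $P'(1)=\gamma^2$ for some $\gamma>0$. We prescribe
\begin{equation}\label{initial}
(\rho,v,F)|_{t=0}=(\rho_0,v_0,F_0)
\end{equation}
and require the usual constraints
\begin{equation}\label{constraint}
\left\{
\begin{array}{l}
\dv(\rho\,\tp F)=0,\qquad \rho\det F=1,\\[1ex]
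\sum_{m}(F^{ml}\partial_{m}F^{jk}-F^{mk}\partial_{m}F^{jl})=0,\quad j,k,l=1,2,3,
\end{array}
\right.
\end{equation}
at $t=0$. They then hold at all later times \cite[Proposition 1]{QZ}. Our subject is the decay of the perturbation $u=(\rho-1,v,F-I)$.

For $\beta=0$, that is, for the compressible Navier--Stokes equations, the $L^2$ decay goes back to Matsumura and Nishida \cite{MN79}. Hoff and Zumbrun \cite{HZ} showed that the acoustic part of the solution is a diffusion wave, which decays faster than the heat kernel in $L^p$ for $p>2$ and more slowly for $p<2$. The corresponding linear kernels were analyzed by Kobayashi and Shibata \cite{KS} and, for the strongly damped wave equation, by Shibata \cite{Sh}.

For $\beta>0$, small global solutions were constructed by Qian and Zhang \cite{QZ}, Hu and Wang \cite{HWa}, and Hu and Wu \cite{HWu}. Decay at the rate of the heat kernel is due to \cite{HWu} for $2\le p\le6$ and to Li, Wei and Yao \cite{LWY} for $2\le p\le\infty$. Ishigaki \cite{I1} observed that shear waves turn the solenoidal part into a diffusion wave as well, and obtained
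\begin{equation}\label{rate}
\|u(t)\|_{L^p}\le C(1+t)^{-\sigma(p)},\qquad
\sigma(p)=\frac32\Bigl(1-\frac1p\Bigr)+\frac12\Bigl(1-\frac2p\Bigr),
\end{equation}
for $1<p\le\infty$. His proof has four ingredients:
\begin{enumerate}
\item[(a)] a nonlocal nonlinear change of unknowns which linearizes a constraint;
\item[(b)] the $L^2$ decay of $u$, $\nabla u$ and $\nabla^2u$, taken from \cite{LWY};
\item[(c)] the kernel estimates of \cite{KS,Sh}, with further $L^1$ estimates for kernels containing Riesz transforms;
\item[(d)] a second energy argument for the high frequency part.
\end{enumerate}
In \cite{I2}, which treats $p=1$ for more regular data, he avoided (a) by using $\rho=\det F^{-1}$; that paper still relies on (b) and (c). Decay of derivatives and the estimates of \cite{KS,Sh} are also used by Li and Wang \cite{LW} for the incompressible system. See \cite{BZ,FHJ,KT} for related results.

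The purpose of this paper is to prove \eqref{rate} without any of (a)--(d). Apart from textbook inequalities and the Mikhlin theorem, we quote only local solvability and the propagation of \eqref{constraint}.

The argument runs as follows. We work with $U=(I-F^{-1},v)$, whose equation has a nonlinearity $N$ satisfying
\[
\|N\|_{L^1}\le C\|U\|_{L^2}D,\qquad \|N\|_{H^2\times H^1}\le C\|U\|_{L^\infty}D,\qquad D=\|\nabla U\|_{H^2}.
\]
The energy inequality says that $D$ is small in $L^2(0,\infty)$. The main observation is that the norms of the linear semigroup from $L^1\cap L^2$ to $L^2$ and from $H^2\times H^1$ to $L^\infty$ also belong to $L^2(0,\infty)$. The Schwarz inequality in Duhamel's formula therefore closes an estimate for $\|U\|_{L^2}$ and $\|U\|_{L^\infty}$ alone. This replaces (b) and (d). Since the resulting inequality is linear, no smallness in $L^1$ is needed. In place of (c) we estimate the kernel on each dyadic frequency shell, where Riesz transforms are harmless and all $p$ are treated at once.

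Several of the tools are borrowed. The use of $F^{-1}$ as an unknown appears in Sideris and Thomases \cite{ST}, and our formulation is that of \cite{I2} with the density component dropped. The reduction to $2\times2$ systems is in \cite{HWu}, where one top order term of a Duhamel integral is already handled by the Schwarz inequality and the dissipation. High frequency smoothing estimates from $L^2$ to $L^\infty$ are used by Kagei and Takeda \cite{KT} for damped elastic waves. Dyadic decomposition is classical for the wave equation \cite{Br} and is also used for dissipative equations; see, for example, \cite{DL}.

Section 2 fixes the notation, and Section 3 states the theorem. The system for $U$ is derived in Section 4. Sections 5 and 6 treat $p\ge2$ and $p<2$. The Appendix proves the energy inequality.

\section{Notation}

We write $L^p$ and $H^m$ for the Lebesgue and Sobolev spaces of scalar, vector or matrix valued functions on $\R^3$. The $L^2$ inner product is $(\cdot,\cdot)$, and $(f,g)_m=\sum_{|\alpha|\le m}(\partial^\alpha f,\partial^\alpha g)$. Our conventions are $\partial_k=\partial_{x_k}$, $(\nabla v)^{jk}=\partial_kv^j$ and $(\dv A)^j=\sum_k\partial_kA^{jk}$, and $\tp A$ is the transpose of $A$. Positive constants $C$ and $\kappa$ may change from line to line and are independent of time and of the data. We put
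\[
\|u_0\|_{\X}=\|u_0\|_{L^1}+\|u_0\|_{H^3},\qquad \|(A,v)\|_Y=\|A\|_{H^2}+\|v\|_{H^1}.
\]

The Fourier transform is $\hat f(\xi)=\mathcal Ff(\xi)=(2\pi)^{-3/2}\int f(x)e^{-ix\cdot\xi}\dd x$, and we write $r=|\xi|$, $\omega=\xi/|\xi|$. A matrix field $A$ is \emph{curl-free} if $\partial_lA^{jk}=\partial_kA^{jl}$ for all $j,k,l$. For such $A\in L^2$, the vector $a=-i\hat A\omega$ satisfies
\begin{equation}\label{curlfree}
\hat A=ia\,\tp\omega,\qquad \mathcal F(\dv A)=-ra,\qquad \mathcal F(\nabla\tr A)=-r(\omega\,\tp\omega)a.
\end{equation}

Besides the Sobolev inequalities $\|f\|_{L^6}\le C\|\nabla f\|_{L^2}$ and $\|f\|_{L^\infty}\le C\|f\|_{H^2}$, we use two standard facts. The first consists of Moser's inequalities. They follow from H\"older's inequality and the Gagliardo--Nirenberg inequality $\|\nabla^jf\|_{L^{2k/j}}\le C\|f\|_{L^\infty}^{1-j/k}\|\nabla^kf\|_{L^2}^{j/k}$; see \cite[Chapter 13, \S3]{Ta}.

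\begin{lem}\label{moser}
Let $k\ge1$, $f,g\in H^k\cap L^\infty$ and $|\alpha|+|\alpha'|=k$. Then
\[
\|\partial^\alpha f\,\partial^{\alpha'}g\|_{L^2}\le C\bigl(\|f\|_{L^\infty}\|\nabla^kg\|_{L^2}+\|g\|_{L^\infty}\|\nabla^kf\|_{L^2}\bigr).
\]
If $h$ is smooth on a fixed closed ball containing the range of $f$, then $\|\nabla^kh(f)\|_{L^2}\le C\|\nabla^kf\|_{L^2}$.
\end{lem}

The second is the Mikhlin theorem \cite[Theorem 6.2.7]{Gr}, which is needed only in Section 6.

\begin{lem}\label{mikhlin}
If $|\partial_\xi^\alpha m(\xi)|\le m_0|\xi|^{-|\alpha|}$ for $\xi\ne0$ and $|\alpha|\le2$, then $\|\mathcal F^{-1}(m\hat f)\|_{L^p}\le C_pm_0\|f\|_{L^p}$ for $1<p<\infty$.
\end{lem}

We also record a bound for time integrals.

\begin{lem}\label{time}
If $\sigma\le\frac34$ and $0\le D\in L^2(0,\infty)$, then
\[
\int_0^t(1+t-s)^{-\sigma}(1+s)^{-\frac34}D(s)\dd s\le C_\sigma(1+t)^{-\sigma}\|D\|_{L^2(0,\infty)}.
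\]
\end{lem}

\begin{proof}
The factor multiplying $D(s)$ is at most $C_\sigma(1+t)^{-\sigma}(1+s)^{-3/4}$ for $s\le t/2$, and at most $C_\sigma(1+t)^{-\sigma}(1+t-s)^{-3/4}$ for $s\ge t/2$. Apply the Schwarz inequality.
\end{proof}

\section{Main Result}

Let $u_0=(\rho_0-1,v_0,F_0-I)$. We start from global existence and the energy inequality.

\begin{prop}\label{GE}
There is $\epsilon_0>0$ with the following property. If the initial data satisfy \eqref{constraint} and $\|u_0\|_{H^3}\le\epsilon_0$, then \eqref{system}--\eqref{constraint} has a unique solution with $u\in C([0,\infty);H^3)$, and
\begin{equation}\label{energy}
\sup_{t\ge0}\|u(t)\|_{H^3}^2+\int_0^\infty\|\nabla u(t)\|_{H^2}^2\dd t\le C\|u_0\|_{H^3}^2.
\end{equation}
\end{prop}

Results of this kind are well known \cite{HWu,LWY}. Since the version quoted in \cite{I1} assumes smallness in $L^1$ as well, we include a proof in the Appendix. The main result is the following form of \cite[Theorem 3.2]{I1}.

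\begin{thm}\label{main}
There is $\epsilon\in(0,\epsilon_0]$ such that, if the initial data satisfy \eqref{constraint}, $\|u_0\|_{H^3}\le\epsilon$ and $u_0\in L^1$, then the unique solution $u\in C([0,\infty);H^3)$ obeys
\begin{equation}\label{mainest}
\|u(t)\|_{L^p}\le C_p(1+t)^{-\frac32\left(1-\frac1p\right)-\frac12\left(1-\frac2p\right)}\bigl(\|u_0\|_{L^1}+\|u_0\|_{H^3}\bigr)
\end{equation}
for all $t\ge0$, in both of the ranges
\[
\mathrm{(i)}\ \ 2\le p\le\infty,\qquad\qquad\mathrm{(ii)}\ \ 1<p<2.
\]
The constant $C_p$ depends only on $p$ and on $\nu,\nu',\beta,P$.
\end{thm}

\begin{rem}
In \cite[Theorem 3.2 (ii)]{I1} the threshold may depend on $p$, and $\|u_0\|_{L^p}$ is added on the right. Both parts of that theorem assume, on top of the standing conditions \eqref{constraint}, that $\nabla\rho_0=\dv\tp(F_0^{-1})$ and $F_0^{-1}=\nabla X_0$. Thus Theorem \ref{main} contains it. The statement in \cite{I1} asks only for $u_0\in L^1$, whereas the propositions used to prove it take $\|u_0\|_{L^1}$ small. We make no such assumption.
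\end{rem}

\section{Formulation of the Problem}

In this section $u\in C([0,T];H^3)$ is any solution of \eqref{system}--\eqref{constraint} whose $H^3$ norm stays below a fixed small constant. Set
\[
A=I-F^{-1},\qquad U=(A,v),\qquad U_0=U|_{t=0}.
\]
Since $F=(I-A)^{-1}$ and $\rho=\det(I-A)$, each of $u$ and $U$ is a smooth function of the other, vanishing at the origin. With Lemma \ref{moser} this gives, for $k=1,2,3$,
\begin{equation}\label{equiv}
C^{-1}|U|\le|u|\le C|U|,\qquad C^{-1}\|\nabla^kU\|_{L^2}\le\|\nabla^ku\|_{L^2}\le C\|\nabla^kU\|_{L^2}.
\end{equation}
It is therefore enough to estimate $U$.

Because $\partial_mF=F(\partial_mA)F$, the last constraint in \eqref{constraint} reads
\[
\sum_{i,m,n}F^{ji}(\partial_mA^{in}-\partial_nA^{im})F^{ml}F^{nk}=0.
\]
As $F$ is invertible, this says that $A$ is curl-free. The third equation of \eqref{system} then becomes
\[
\partial_tA-\nabla v=-v\cdot\nabla A-A\nabla v=-\nabla(Av).
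\]

Next, the stress $\Sigma=\beta^2\rho F\,\tp F-P(\rho)I$ is a smooth function of $A$. Its linear part at $A=0$ is
\[
JA+\beta^2\bigl(\tp A-(\tr A)I\bigr),\qquad\text{where}\quad JA=\beta^2A+\gamma^2(\tr A)I,
\]
and $\dv(\tp A-(\tr A)I)=0$ because $A$ is curl-free. Hence $U$ solves
\begin{equation}\label{problem}
\left\{
\begin{array}{l}
\partial_tA-\nabla v=N_1,\\[1ex]
\partial_tv-\nu\Delta v-\tilde\nu\nabla\dv v-\dv JA=N_2,
\end{array}
\right.
\end{equation}
where
\begin{align*}
N_1&=-\nabla(Av),\\
N_2&=-v\cdot\nabla v+(\rho^{-1}-1)(\nu\Delta v+\tilde\nu\nabla\dv v)+(\rho^{-1}\dv\Sigma-\dv JA).
\end{align*}
The field $N_1$ is curl-free. Every component of $N=(N_1,N_2)$ is a finite sum of terms
\begin{equation}\label{structure}
h(U)\,\partial_lU^i\quad\text{or}\quad h(U)\,\partial_l\partial_mv^i,\qquad h\text{ smooth},\quad h(0)=0,
\end{equation}
and terms of the second kind occur only in $N_2$.

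\begin{lem}\label{nonlinear}
With $D=\|\nabla U\|_{H^2}$, we have
\[
\|N\|_{L^1}\le C\|U\|_{L^2}D,\qquad \|N\|_Y\le C\|U\|_{L^\infty}D.
\]
\end{lem}

\begin{proof}
The first bound follows from \eqref{structure} and $|h(U)|\le C|U|$. The derivatives of $N_1$ of order at most two, and those of $N_2$ of order at most one, are sums of products $\partial^\alpha(h(U))\,\partial^{\alpha'}U^i$ with $k=|\alpha|+|\alpha'|\in\{1,2,3\}$. By Lemma \ref{moser}, each has $L^2$ norm at most $C\|U\|_{L^\infty}\|\nabla^kU\|_{L^2}$.
\end{proof}

\section{Proof of Theorem \ref{main} (i)}

The exponent $\sigma(p)=2-\frac5{2p}$ is affine in $1/p$. By H\"older's inequality and \eqref{equiv}, part (i) reduces to the following two endpoint bounds.

\begin{prop}\label{endpoints}
If $\epsilon$ is small enough, then under the assumptions of Theorem \ref{main},
\[
(1+t)^{\frac34}\|U(t)\|_{L^2}+(1+t)^2\|U(t)\|_{L^\infty}\le C\|u_0\|_{\X},\qquad t\ge0.
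\]
\end{prop}

We begin with the linearized problem. Let $S(t)$ be the solution operator of \eqref{problem} with $N=0$, acting on pairs whose first component is curl-free. Since both $A$ and $N_1$ are curl-free, Duhamel's formula gives
\begin{equation}\label{duhamel}
U(t)=S(t)U_0+\int_0^tS(t-s)N(s)\dd s.
\end{equation}
By \eqref{curlfree}, the linearized system is equivalent to
\[
\partial_ta=r\hat v,\qquad
\partial_t\hat v=-r(\beta^2I+\gamma^2\omega\,\tp\omega)a-r^2(\nu I+\tilde\nu\omega\,\tp\omega)\hat v.
\]
Thus the parts of $(a,\hat v)$ orthogonal and parallel to $\omega$ evolve by the matrix
\[
E(t,r)=e^{tB(r)},\qquad B(r)=\begin{pmatrix}0&r\\-c^2r&-br^2\end{pmatrix},
\]
with $(b,c)=(\nu,\beta)$ and $(b,c)=(\nu+\tilde\nu,\sqrt{\beta^2+\gamma^2})$, respectively. It follows that $S(t)$ is a matrix of Fourier multipliers, each a finite sum of symbols
\begin{equation}\label{symbol}
E^{kl}(t,|\xi|)\,\eta(\omega),\qquad k,l\in\{1,2\},\quad \eta\text{ a polynomial}.
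\end{equation}
The entries acting on $A$ have $l=1$, and those acting on $v$ have $l=2$.

Fix $r_0>0$ such that $2r_0\le c/b$ for both pairs $(b,c)$.

\begin{lem}\label{matrix}
$\mathrm{(i)}$ There are functions $q_\pm$ and matrices $Q_\pm$, smooth on $[0,2r_0]$, such that $\operatorname{Re}q_\pm=b/2$ and
\[
E(t,r)=\sum_\pm e^{\pm ictr}e^{-tr^2q_\pm(r)}Q_\pm(r),\qquad 0\le r\le2r_0.
\]

$\mathrm{(ii)}$ For $r\ge r_0$, $t\ge0$, $n=0,1,2$ and $k=1,2$,
\[
|(r\partial_r)^nE(t,r)|\le Ce^{-\kappa t},\qquad
|E^{k2}(t,r)|\le Ce^{-\kappa t}\bigl(r^{-1}+e^{-\kappa tr^2}\bigr).
\]
\end{lem}

\begin{proof}
(i) The matrix $B(r)/r$ is smooth on $[0,2r_0]$ and has the distinct eigenvalues $-br/2\pm i\sqrt{c^2-b^2r^2/4}$. Write them as $\pm ic-rq_\pm(r)$, and let $Q_\pm$ be the eigenprojections.

(ii) Let $R=4c/b$. The real matrix $B(r)$ has negative trace and positive determinant. For $r_0\le r\le R$ its eigenvalues therefore lie inside one fixed contour in the open left half-plane. In this range both bounds follow from $E=\frac1{2\pi i}\oint e^{t\zeta}(\zeta-B(r))^{-1}\dd\zeta$.

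For $r\ge R$, put $z=1/r$. The matrix $B/r^2=\left(\begin{smallmatrix}0&z\\-c^2z&-b\end{smallmatrix}\right)$ has the distinct eigenvalues $-c^2z^2/\mu(z)$ and $-\mu(z)$, where $\mu(z)=\frac12(b+\sqrt{b^2-4c^2z^2})\in[b/2,b]$. Hence
\[
E(t,r)=e^{-tc^2/\mu(z)}Q(z)+e^{-tr^2\mu(z)}(I-Q(z)),
\]
where $\mu$ and the eigenprojection $Q$ are smooth on $[0,1/R]$. Since $r\partial_r=-z\partial_z$, we get
\[
|(r\partial_r)^nE|\le C(1+t)^ne^{-tc^2/b}+C(1+tr^2)^ne^{-btr^2/2},
\]
which gives the first bound. The second holds because $Q(0)=\operatorname{diag}(1,0)$, so that the second column of $Q(z)$ is $O(z)$.
\end{proof}

Wave propagation enters only through the next elementary lemma.

\begin{lem}\label{wave}
Let $g\in C^3(\R)$ be supported in $[\frac12,2]$, and let $\eta$ be a polynomial. For $\tau\in\R$ and $1\le p\le\infty$,
\[
\bigl\|\mathcal F^{-1}\bigl[e^{i\tau|\xi|}g(|\xi|)\eta(\omega)\bigr]\bigr\|_{L^p}\le C_\eta\|g\|_{C^3}(1+|\tau|)^{\frac2p-1}.
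\]
\end{lem}

\begin{proof}
On the shell $\frac12\le|\xi|\le2$, the factor $\eta(\omega)$ agrees with a function in $C_c^\infty(\R^3)$, so it acts by convolution with an $L^1$ function. We may thus assume $\eta=1$ and $\|g\|_{C^3}=1$. In polar coordinates the function to be estimated is
\[
W(x)=\sqrt{\frac2\pi}\int_{1/2}^2e^{i\tau r}\,rg(r)\,\frac{\sin(r|x|)}{|x|}\dd r.
\]
For $|x|\ge1$, write the sine in terms of exponentials, which produces the phases $(\tau\pm|x|)r$. For $|x|\le1$, keep the phase $\tau r$ and note that $\sin(r|x|)/|x|$ is bounded in $C^3([\frac12,2])$. In both cases the trivial bound and three integrations by parts give
\[
|W(x)|\le C(1+|x|)^{-1}(1+d)^{-3},\qquad d=\bigl||x|-|\tau|\bigr|.
\]
The case $p=\infty$ follows from $1+|\tau|\le(1+|x|)(1+d)$. Since $|x|\le(1+|\tau|)(1+d)$, we also have
\[
\|W\|_{L^1}\le C(1+|\tau|)\int_0^\infty\bigl(1+\bigl|s-|\tau|\bigr|\bigr)^{-2}\dd s\le C(1+|\tau|).
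\]
H\"older's inequality gives the remaining cases.
\end{proof}

Choose a smooth function $\varphi$ with $\varphi(r)=1$ for $r\le1$ and $\varphi(r)=0$ for $r\ge2$. We split $S(t)=S_1(t)+S_\infty(t)$ by multiplying the symbols \eqref{symbol} by $\varphi(|\xi|/r_0)$ and by $1-\varphi(|\xi|/r_0)$. The low frequency part comes first.

\begin{lem}\label{low}
The operator $S_1(t)$ is convolution with a kernel $K(t)$ such that
\[
\|K(t)\|_{L^p}\le C_p(1+t)^{-\sigma(p)},\qquad 1<p\le\infty,\quad t\ge0.
\]
\end{lem}

\begin{proof}
The function $\chi(r)=\varphi(r)-\varphi(2r)$ is supported in $[\frac12,2]$. For $r>0$ we have $\varphi(r/r_0)=\sum_\lambda\chi(r/\lambda)$, where $\lambda$ runs over $r_0,r_0/2,r_0/4,\dots$. It suffices to sum the $L^p$ norms of
\[
K_\lambda=\mathcal F^{-1}\bigl[\chi(|\xi|/\lambda)E^{kl}(t,|\xi|)\eta(\omega)\bigr].
\]
By Lemma \ref{matrix} (i) and scaling,
\begin{gather*}
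K_\lambda(x)=\lambda^3\sum_\pm\mathcal F^{-1}\bigl[e^{\pm ict\lambda|\xi|}g_\pm(|\xi|)\eta(\omega)\bigr](\lambda x),\\
g_\pm(r)=\chi(r)e^{-t\lambda^2r^2q_\pm(\lambda r)}Q_\pm^{kl}(\lambda r).
\end{gather*}
Here $\|g_\pm\|_{C^3}\le C(1+t\lambda^2)^3e^{-bt\lambda^2/8}\le Ce^{-\kappa t\lambda^2}$, so Lemma \ref{wave} yields
\[
\|K_\lambda\|_{L^p}\le C\lambda^{3-\frac3p}(1+t\lambda)^{\theta}e^{-\kappa t\lambda^2},\qquad\theta=\frac2p-1\in[-1,1).
\]
As $\lambda\le r_0$, we may replace $t$ by $T=1+t$ on the right at the cost of a constant. Put $y=\lambda\sqrt T$. For either sign of $\theta$ we have $(1+y\sqrt T)^\theta\le T^{\theta/2}(1+y^\theta)$, and therefore
\[
\|K_\lambda\|_{L^p}\le CT^{-\sigma(p)}\bigl(y^{3-\frac3p}+y^{2-\frac1p}\bigr)e^{-\kappa y^2}.
\]
Both exponents of $y$ are positive because $p>1$, and $y$ runs through a geometric progression of ratio $\frac12$. Hence the sum over $\lambda$ is at most $C_pT^{-\sigma(p)}$.
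\end{proof}

Adding the high frequency part, we obtain the linear estimates needed for Proposition \ref{endpoints}.

\begin{lem}\label{linear}
Let $V=(A,v)$ with $A$ curl-free, and let $\ell(t)=t^{-\frac14}(1+t)^{-\frac12}$. For $t>0$,
\begin{align}
\|S(t)V\|_{L^2}&\le C(1+t)^{-\frac34}(\|V\|_{L^1}+\|V\|_{Y}),\label{lin1}\\
\|S(t)V\|_{L^\infty}&\le Ct^{-2}(\|V\|_{L^1}+\|V\|_Y),\label{lin2}\\
\|S(t)V\|_{L^\infty}&\le C\ell(t)\|V\|_Y.\label{lin3}
\end{align}
\end{lem}

\begin{proof}
For $S_1(t)$ these bounds follow from Lemma \ref{low} and Young's inequality. In the case of \eqref{lin3} we use $\|K*V\|_{L^\infty}\le\|K\|_{L^2}\|V\|_{L^2}$ and $(1+t)^{-3/4}\le\ell(t)$.

For $S_\infty(t)$, Lemma \ref{matrix} (ii) gives $\|S_\infty(t)V\|_{L^2}\le Ce^{-\kappa t}\|V\|_{L^2}$ and
\begin{align*}
\|S_\infty(t)V\|_{L^\infty}
&\le Ce^{-\kappa t}\int_{|\xi|\ge r_0}\Bigl(|\hat A|+\bigl(|\xi|^{-1}+e^{-\kappa t|\xi|^2}\bigr)|\hat v|\Bigr)\dd\xi\\
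&\le Ce^{-\kappa t}\bigl(\|\nabla^2A\|_{L^2}+(1+t^{-\frac14})\|\nabla v\|_{L^2}\bigr).
\end{align*}
The last step is the Schwarz inequality, together with $\int_{|\xi|\ge r_0}|\xi|^{-4}\dd\xi<\infty$ and $\int|\xi|^{-2}e^{-2\kappa t|\xi|^2}\dd\xi=Ct^{-1/2}$. Finally, $e^{-\kappa t}(1+t^{-1/4})\le C\min\{t^{-2},\ell(t)\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{endpoints}]
Fix $T>0$ and set
\[
M=\sup_{0\le t\le T}\Bigl((1+t)^{\frac34}\|U(t)\|_{L^2}+(1+t)^2\|U(t)\|_{L^\infty}\Bigr).
\]
By \eqref{energy} and \eqref{equiv}, $M$ is finite, $\|U_0\|_{L^1}+\|U_0\|_Y\le C\|u_0\|_{\X}$, and
\begin{equation}\label{Dsmall}
\|D\|_{L^2(0,\infty)}\le C\epsilon.
\end{equation}
For $0\le s\le T$, Lemma \ref{nonlinear} gives
\begin{equation}\label{Ndecay}
\|N(s)\|_{L^1}\le CM(1+s)^{-\frac34}D(s),\qquad \|N(s)\|_Y\le CM(1+s)^{-2}D(s).
\end{equation}
Inserting \eqref{lin1} and \eqref{Ndecay} into \eqref{duhamel} and applying Lemma \ref{time}, we find
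\[
\|U(t)\|_{L^2}\le C(1+t)^{-\frac34}(\|u_0\|_{\X}+\epsilon M),\qquad0\le t\le T.
\]

For $t\le1$ we have $\|U(t)\|_{L^\infty}\le C\|u_0\|_{H^3}$ by \eqref{energy}. For $1\le t\le T$, apply \eqref{lin2} to $S(t)U_0$ and to the part $s\le t/2$ of \eqref{duhamel}, and apply \eqref{lin3} to the part $s\ge t/2$. This gives
\begin{align*}
t^2\|U(t)\|_{L^\infty}
&\le C\|u_0\|_{\X}+CM\int_0^{t/2}(1+s)^{-\frac34}D(s)\dd s+CM\int_{t/2}^t\ell(t-s)D(s)\dd s\\
&\le C(\|u_0\|_{\X}+\epsilon M),
\end{align*}
by \eqref{Dsmall} and the fact that $(1+s)^{-3/4}$ and $\ell$ belong to $L^2(0,\infty)$.

Altogether $M\le C\|u_0\|_{\X}+C\epsilon M$, with $C$ independent of $T$ and $u_0$. Choose $\epsilon$ so that $C\epsilon\le\frac12$, and let $T\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{main} (ii)}

Let $1<p<2$, and keep the same $\epsilon$. By Lemma \ref{matrix} (ii), the symbol of $S_\infty(t)$ satisfies the hypothesis of Lemma \ref{mikhlin} with $m_0=Ce^{-\kappa t}$. Combining this with Lemma \ref{low}, we get, for $V$ as in Lemma \ref{linear},
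\begin{align*}
\|S(t)V\|_{L^p}&\le C_p(1+t)^{-\sigma(p)}\|V\|_{L^1}+C_pe^{-\kappa t}\|V\|_{L^p}\\
&\le C_p(1+t)^{-\sigma(p)}(\|V\|_{L^1}+\|V\|_{L^2}).
\end{align*}
By Proposition \ref{endpoints}, the bounds \eqref{Ndecay} hold for all $s\ge0$ with $C\|u_0\|_{\X}$ in place of $M$. Hence \eqref{duhamel} yields
\[
\|U(t)\|_{L^p}\le C_p\|u_0\|_{\X}\Bigl((1+t)^{-\sigma(p)}+\int_0^t(1+t-s)^{-\sigma(p)}(1+s)^{-\frac34}D(s)\dd s\Bigr).
\]
Since $\sigma(p)<\frac34$, the estimate \eqref{mainest} follows from Lemma \ref{time}, \eqref{Dsmall} and \eqref{equiv}. \hfill$\blacksquare$

\section*{Appendix: Proof of Proposition \ref{GE}}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We follow the energy method of Matsumura and Nishida \cite{MN80}, using only Sections 2 and 4.

The system \eqref{system} couples transport equations for $(\rho,F)$ with a strongly parabolic system for $v$. The standard local theory of such systems \cite[Chapter II]{Ka} provides $\delta_0,T_0>0$ with the following property: if $\|u_0\|_{H^3}\le\delta_0$, there is a unique solution $u\in C([0,T_0];H^3)$, and $\nabla v\in L^2(0,T_0;H^3)$. By continuation, it suffices to prove \eqref{energy} on any interval $[0,T]$ on which $\|U\|_{H^3}\le\delta$, for a fixed small $\delta$ and with $C$ independent of $T$.

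Put $\mathcal D^2=\|\nabla A\|_{H^2}^2+\|\nabla v\|_{H^3}^2$. From \eqref{structure}, H\"older's inequality and the algebra property of $H^2$,
\begin{equation}\label{A1}
\|N\|_{L^{6/5}}+\|N\|_{H^2}\le C(\|U\|_{L^3}+\|U\|_{H^2})\mathcal D\le C\delta\mathcal D.
\end{equation}
The map $J$ is symmetric and positive definite on matrices. Take the $H^3$ inner product of \eqref{problem} with $(JA,v)$; at top order this is justified as usual by Friedrichs mollifiers. The coupling terms cancel, and we obtain
\begin{equation}\label{A2}
\frac12\frac{\mathrm d}{\mathrm dt}\bigl((JA,A)_3+\|v\|_{H^3}^2\bigr)+\nu\|\nabla v\|_{H^3}^2\le(N_1,JA)_3+(N_2,v)_3.
\end{equation}

We claim that the right-hand side is at most $C\delta\mathcal D^2$. The terms with $\alpha=0$ are bounded by $C\|N\|_{L^{6/5}}\|U\|_{L^6}$. Those with $|\alpha|=1,2$ are bounded by $C\|N\|_{H^2}\mathcal D$, and so is $(\partial^\alpha N_2,\partial^\alpha v)$ for $|\alpha|=3$ after one integration by parts. All of these are covered by \eqref{A1}. It remains to treat $(\partial^\alpha N_1,J\partial^\alpha A)$ for $|\alpha|=3$. The expression $\partial^\alpha N_1+v\cdot\nabla\partial^\alpha A$ is a sum of products of entries of $\nabla^jA$ and $\nabla^{4-j}v$ with $0\le j\le3$. Each has $L^2$ norm at most $C\delta\mathcal D$, as one sees by placing the first factor in $L^\infty$ if $j\le1$ and the second if $j\ge2$. Finally, the transport term contributes
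\[
-(v\cdot\nabla\partial^\alpha A,J\partial^\alpha A)=\tfrac12\bigl((\dv v)\partial^\alpha A,J\partial^\alpha A\bigr)\le C\delta\mathcal D^2.
\]
This proves the claim.

To recover the dissipation of $A$, note that $(\dv JA,\dv A)_2\ge\beta^2\|\nabla A\|_{H^2}^2$ by \eqref{curlfree}. Therefore \eqref{problem} and \eqref{A1} give
\begin{align}
\frac{\mathrm d}{\mathrm dt}(v,\dv A)_2
&=(\dv JA+\nu\Delta v+\tilde\nu\nabla\dv v+N_2,\dv A)_2-(\nabla v,\nabla v+N_1)_2\nonumber\\
&\ge\frac{\beta^2}2\|\nabla A\|_{H^2}^2-C\|\nabla v\|_{H^3}^2-C\delta\mathcal D^2.\label{A3}
\end{align}
For small $\vartheta>0$, the functional
\[
\mathcal E=(JA,A)_3+\|v\|_{H^3}^2-\vartheta(v,\dv A)_2
\]
is equivalent to $\|U\|_{H^3}^2$. Choosing first $\vartheta$ and then $\delta$ small, we deduce from \eqref{A2} and \eqref{A3} that $\frac{\mathrm d}{\mathrm dt}\mathcal E+\kappa\mathcal D^2\le0$. Integration in time and \eqref{equiv} give \eqref{energy}. \hfill$\blacksquare$

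\end{document}
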